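\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{D}}
\title{A sharp form of the Faltings--Elkies bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove an explicit upper bound for the sum of the Arakelov--Green function over the pairs of $n$ points on a compact Riemann surface. Its terms of order $n\log n$ and of order $n$ are both best possible for every surface. The remainder does not depend on $n$ and is at most an absolute multiple of the Zhang--Kawazumi invariant.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact and connected Riemann surface of genus $g\ge1$. The logarithm $g(\cdot,\cdot)=\log G(\cdot,\cdot)$ of its Arakelov--Green function gives the archimedean part of Arakelov's intersection pairing \cite{Ara74}. To prove the non-negativity of $\omega^2$, Faltings \cite{Fal84} showed that $\sum_{j<k}g(x_j,x_k)\le o(n^2)$ for any $n$ distinct points of $X$. Elkies \cite[VI, \S5]{Lan88} sharpened this to a bound which reads $\frac n4\log n+O_X(n)$ in our normalization.

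Uniform results on small points, as in \cite{LSW21}, require control of the dependence on $X$. For $g=1$ this was obtained by Baker and Petsche \cite{BP05}. In any genus, Wilms \cite[Theorem 1.1]{Wil23} gave the bound
$$n\left(\left(\tfrac{C_1e^{4C_0}}{2C_2}+1\right)(\log n+1)+\tfrac32g\log g+3-\tfrac{g+1}{g}H(X)+C_0-\log(r_2-r_1)\right),$$
where $C_0,C_1,C_2,r_1,r_2$ are attached to an atlas of $X$ and $H(X)$ is the mean of $\log\|\theta\|$ on the Jacobian. For $g\ge2$, Yu, Yuan and Zhou \cite[Theorem 1.12]{YYZ26} recently proved the intrinsic bound
$$\left(4\cdot10^3g^{1/3}n\log n+1.32\cdot10^{10}g^{11/3}n\right)\varphi(X),$$
where $\varphi(X)$ is the Zhang--Kawazumi invariant. Both results lose the leading coefficient $\frac14$. In this note we give an explicit bound which loses nothing in the first two terms.

Let $d_\mu$ be the distance for the conformal metric whose area form is the canonical form $\mu$. We define the Robin function and its mean by
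$$R(x)=\lim_{y\to x}\left(\log d_\mu(x,y)-g(x,y)\right),\qquad \kappa(X)=\int_XR\,\mu,$$
and we set
$$c_\triangle=\log\frac{\sqrt3\,\Gamma(1/3)^3}{2\sqrt2\,\pi}=1.321117\ldots.$$
For $g=1$ we have $\varphi(X)=0$. We will prove the following theorem.

\begin{Thm}\label{thm_main}
For every compact and connected Riemann surface $X$ of genus $g\ge1$, every $n\ge1$ and all distinct points $x_1,\dots,x_n\in X$ we have
$$\sum_{j<k}g(x_j,x_k)\le\frac n4\log n+\frac n2\left(\kappa(X)+c_\triangle\right)+\frac{g-1}{4g}\varphi(X)+14200(g-1).$$
For every fixed $X$, the maximum of the left-hand side over $x_1,\dots,x_n$ equals $\frac n4\log n+\frac n2(\kappa(X)+c_\triangle)+o(n)$ as $n\to\infty$.
\end{Thm}

The lower bound in \cite[Theorem 1.1]{Wil26} implies $\varphi(X)\ge\frac{g-1}2$. Hence the last two terms add up to at most $3\cdot10^4\varphi(X)$. A term of this kind is necessary: for even $g$ the coefficient $\frac{g-1}{4g}$ cannot be replaced by a number smaller than $\frac{(g-2)^2}{16g(g-1)}$, whatever function of $g$ and $n$ is added. We do not determine the best coefficient, and we have not optimized the number $14200$. The last term can be removed at the cost of less than $n/1600+(g-1)/4$.

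\begin{Thm}\label{thm_disc}
Let $c_\circ=\frac34+\frac12\log\pi=1.322364\ldots$. In the situation of Theorem \ref{thm_main} we have
$$\sum_{j<k}g(x_j,x_k)\le\frac n4\log(n+g-1)+\frac n2\left(\kappa(X)+c_\circ\right)+\frac{g-1}{4g}\varphi(X).$$
\end{Thm}

We will see that $\varphi(X)$ and $H(X)$ determine $\kappa(X)$ up to an error of $\frac12$. This gives a bound in terms of classical invariants only.

\begin{Cor}\label{cor}
In the situation of Theorem \ref{thm_main} we have
$$\sum_{j<k}g(x_j,x_k)\le\frac n4\log\frac{n+g-1}{g}+\frac{n+g-1}{4g}\varphi(X)-\frac ngH(X).$$
\end{Cor}

For the proofs we express the sum by the minimum of a Dirichlet functional, which we test against functions built on the Voronoi cells of the points. The Robin function contributes its Dirichlet integral, and we bound this by $\varphi(X)$. The canonical metric has non-positive curvature, and all remaining errors turn out to be linear in the total curvature. In particular, we need no bound for the injectivity radius or for the pointwise curvature.

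The constant $c_\circ$ goes back to the bounds for jellium by Lieb--Narnhofer \cite{LN75} and Sari--Merlini \cite{SM76}; see \cite{BL22} for the sphere. Two-term asymptotics in the plane and on the sphere are due to Sandier--Serfaty \cite{SS15} and B\'etermin--Sandier \cite{BS18}. The optimality of the triangular lattice in the plane was conjectured in \cite{SS12} and proved, using interval arithmetic, in a recent preprint by OpenAI \cite{OAI26}; see also \cite{MS26}. For $g=1$ our inequality is essentially this result. Section \ref{sec_plane} follows the scheme of \cite{OAI26}: one uses a trial function whose values on a Voronoi edge depend only on the distance to the site, proves an inequality for each edge, distinguishing whether it contains the foot of the perpendicular, and sums up by Euler's formula. We need a version for truncated cells and for points which are not separated. We therefore give a full proof, in which the numerical work is reduced to a few estimates in one variable.

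\subsection*{Outline}
Section \ref{sec_robin} relates the Robin function to $\varphi(X)$ and $H(X)$. In Section \ref{sec_trial} we set up the variational problem and compare it with its flat analogue, which we study in Section \ref{sec_plane}. We prove the upper bounds in Section \ref{sec_bound} and their optimality in Section \ref{sec_opt}.

\section{The Robin function}\label{sec_robin}
In this section we bound $R$ in terms of Arakelov invariants. We write $dd^c=\frac i\pi\partial\overline\partial$ and $\Dir(f)=\frac1{2\pi}\int|\nabla f|^2dA$. Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(X,\Omega^1_X)$ which is orthonormal for $\frac i2\int_X\omega\wedge\overline{\omega'}$. Then $\mu=\frac i{2g}\sum_j\omega_j\wedge\overline\omega_j$, and the Green function is determined by
$$dd^cg(x,\cdot)=\delta_x-\mu,\qquad\int_Xg(x,\cdot)\mu=0.$$
We extend it additively to divisors. We denote by $|\omega|$ the pointwise norm given by $|\omega|^2\mu=\frac i2\omega\wedge\overline\omega$. The invariant of Zhang \cite{Zha10} and Kawazumi \cite{Kaw08} is
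$$\varphi(X)=-2\int_{X^2}g(x,y)\Big|\sum_j\omega_j(x)\overline{\omega_j(y)}\Big|^2\mu(x)\mu(y).$$

Let $K$ be the Gaussian curvature of the metric given by $\mu$, and let $\sigma=-\frac{K}{2\pi}\mu$. Locally $\sigma=\frac12dd^c\log\sum_j|f_j|^2$, where $\omega_j=f_jdz$. So $\sigma$ is a non-negative measure, and it has mass $2g-2$. By the definition of $R$, the Arakelov norm on $\Omega^1_X$ is $e^R|\cdot|$. Since this norm is admissible \cite{Ara74}, we have
\begin{equation}\label{equ_R}
dd^cR=\sigma-(2g-2)\mu,\qquad\int_Xg(x,\cdot)\sigma=R(x)-\kappa(X).
\end{equation}

Let $\E$ denote the expectation for the probability measure
$$\tfrac1{g!}|\det(\omega_j(y_k))|^2\mu(y_1)\cdots\mu(y_g)$$
on $X^g$. Expanding the determinant shows that each $y_k$ has law $\mu$ and that, for $g\ge2$, each pair has density $\frac1{g(g-1)}\big(g^2-|\sum_j\omega_j(x)\overline{\omega_j(y)}|^2\big)$. Thus,
\begin{equation}\label{equ_pair}
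\E\sum_{j\ne k}g(y_j,y_k)=\tfrac12\varphi(X).
\end{equation}
The next proof averages over the theta divisor, in the spirit of Bost's formula for the Green function \cite{Bos87}.

\begin{Pro}\label{pro_R}
We have $R\ge\kappa(X)-\frac1g\varphi(X)$ on $X$, and $\Dir(R)\le\frac{2g-2}g\varphi(X)$.
\end{Pro}
\begin{proof}
For $g=1$ the function $R$ is constant. Let $g\ge2$ and $D=y_1+\dots+y_{g-1}$. Almost surely there is a holomorphic form $\omega_D$ of $L^2$-norm $1$ vanishing on $D$, unique up to a phase. We write $D+D'$ for its divisor. The conditional law of $y_g$ given $D$ is $|\omega_D|^2\mu$. Hence $\E|\omega_D|^2(x)=1$ for all $x\in X$.

The density of $(y_1,\dots,y_{g-1})$ is proportional to the sum of the squared norms of the maximal minors of $(\omega_j(y_k))_{j\le g,k<g}$. So the class of $D$ is distributed according to the volume which the flat metric induces on the theta divisor in $\mathrm{Pic}^{g-1}(X)$. This volume is invariant under $\mathcal L\mapsto\Omega^1_X\otimes\mathcal L^{-1}$. Therefore $D'$ has the same law as $D$. Moreover, $|\omega_{D'}|=|\omega_D|$.

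By \eqref{equ_R} the function
$$c_D=\log|\omega_D|(x)+R(x)-g(D+D',x)$$
is harmonic in $x$, hence constant. For fixed $x$ we have $\E g(D+D',x)=0$, so Jensen's inequality gives $\E c_D\le R(x)$. On the other hand, we may first integrate against $|\omega_D|^2\mu$. As $\int_X|\omega_D|^2\log|\omega_D|\,\mu\ge0$, we get from \eqref{equ_pair} that
$$\E c_D\ge\kappa(X)-2\E g(D,y_g)=\kappa(X)-\tfrac1g\varphi(X).$$
This proves the first claim. The second follows, since $\Dir(R)=\int_X(\kappa(X)-R)\sigma$.
\end{proof}

\begin{Pro}\label{pro_kappa}
We have
$$0\le\kappa(X)-\left(\tfrac1{2g}\varphi(X)-\tfrac2gH(X)-\log(2\pi\sqrt g)\right)\le\tfrac12.$$
\end{Pro}
\begin{proof}
Faltings' invariant $\delta(X)$ satisfies \cite[p.~402]{Fal84}
$$\|\theta\|(y_1+\dots+y_g-x)=e^{-\delta(X)/8}\,\frac{|\det(\omega_j(y_k))|\prod_ke^{R(y_k)}G(y_k,x)}{\prod_{j<k}G(y_j,y_k)}.$$
The determinant is the Jacobian determinant of the sum map $X^g\to\mathrm{Pic}^g(X)$, so the class of $y_1+\dots+y_g$ is uniformly distributed. Applying $\E\log$ gives
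$$H(X)=-\tfrac18\delta(X)+\E\log|\det(\omega_j(y_k))|+g\kappa(X)-\tfrac14\varphi(X).$$
By the inequalities of Jensen and Hadamard,
$$g\log g-g\le\log g!\le2\E\log|\det(\omega_j(y_k))|\le g\log g.$$
It remains to insert $\delta(X)=-24H(X)+2\varphi(X)-8g\log2\pi$, which is \cite[Theorem 1.1]{Wil17}.
\end{proof}

\section{Trial functions}\label{sec_trial}
In this section we turn the problem into a variational one. Let $Y$ be a closed oriented Riemannian surface with distance $d$, let $S=\{x_1,\dots,x_n\}\subseteq Y$ be a set of $n$ points, called \emph{sites}, and let $b$ be a signed measure of mass $n$ with bounded density. A \emph{trial function} is a locally Lipschitz function $v$ on $Y\setminus S$ such that $v-\log d(x_j,\cdot)$ is Lipschitz near each $x_j$. We write $v_j$ for the value of this difference at $x_j$. For a region $D\subseteq Y$ with no site on its boundary we set
$$I_D(v)=\lim_{\varepsilon\to0}\Big(\frac1{2\pi}\int_{D\cap\{d(\cdot,S)>\varepsilon\}}|\nabla v|^2dA+\sum_{x_j\in D}(\log\varepsilon+2v_j)\Big)-2\int_Dv\,b.$$
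If $dd^cu=\sum_j\delta_{x_j}-b$, then $u$ is a trial function, and Green's formula gives
\begin{equation}\label{equ_dirichlet}
I_Y(u)=\sum_ju_j-\int_Yu\,b,\qquad I_Y(v)=I_Y(u)+\Dir(v-u)\ge I_Y(u).
\end{equation}

We fix $\lambda>0$, put $N=n+g-1$, and give $X$ the conformal metric with area form $dA=\frac\pi\lambda N\mu$. We choose
\begin{equation}\label{equ_b}
b=\tfrac\lambda\pi dA-\tfrac12\sigma,\qquad u=\sum_jg(x_j,\cdot)+\tfrac12(R-\kappa(X)).
\end{equation}
Then $dd^cu=\sum_j\delta_{x_j}-b$ by \eqref{equ_R}.

\begin{Lem}\label{lem_identity}
We have
$$2\sum_{j<k}g(x_j,x_k)=\frac n2\log\frac{\pi N}\lambda+n\kappa(X)+\frac14\Dir(R)+I_X(u).$$
\end{Lem}
\begin{proof}
The definition of $R$ and \eqref{equ_R} give
\begin{align*}
u_j&=\sum_{k\ne j}g(x_j,x_k)-\tfrac12\log\tfrac{\pi N}\lambda-\kappa(X)-\tfrac12(R(x_j)-\kappa(X)),\\
\int_Xu\,b&=-\tfrac12\int_Xu\,\sigma=-\tfrac12\sum_j(R(x_j)-\kappa(X))+\tfrac14\Dir(R).
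\end{align*}
We insert this into \eqref{equ_dirichlet}.
\end{proof}

Our task is now to prove inequalities of the form $I_X(u)\le cn+C\sigma(X)$. If we pull back the metric, the sites and $u$ to a finite unramified cover $Y\to X$, then $I_X(u)$, $n$ and $\sigma(X)$ are all multiplied by the degree. The group $\pi_1(X)$ is residually finite, only finitely many of its conjugacy classes contain loops of length at most $20$, and there are no conjugate points. Hence some such $Y$ has injectivity radius larger than $10$. We work on this cover and keep the notation $S$, $n$, $\sigma$, $b$ and $u$.

For $0<r_0\le4$ we consider the truncated Voronoi cells
$$D_j=\{z\in Y\mid d(z,x_j)=d(z,S)\le r_0\}.$$
They overlap only in null sets. In geodesic polar coordinates $(r,\vartheta)$ at $x_j$ we have $D_j=\{r\le\rho(\vartheta)\}$ for some function $\rho$, and the metric is $dr^2+J^2d\vartheta^2$, where
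\begin{equation}\label{equ_J}
\sigma=\tfrac1{2\pi}J_{rr}\,dr\,d\vartheta,\qquad J(r,\vartheta)=r+\int_0^r(r-s)J_{rr}(s,\vartheta)ds\ge r.
\end{equation}
In particular, the area of $D_j$ is at most $\pi r_0^2(1+\sigma(D_j))$. The same argument applies to any finite set $Z\subseteq Y$ and gives
\begin{equation}\label{equ_area}
\mathrm{area}\{d(\cdot,Z)\le r_0\}\le\pi r_0^2(\#Z+\sigma(Y)).
\end{equation}

For a plane domain $D$ with the single site $0$, we write $I^0_D$ for the functional formed with the Euclidean metric and $b=\frac\lambda\pi dA$. We regard $D_j$ also as a plane domain by means of $z=re^{i\vartheta}$.

\begin{Lem}\label{lem_flat}
Every trial function $v$ satisfies $I_{D_j}(v)\le I^0_{D_j}(v)+\int_{D_j}T\sigma$, where
$$T(s,\vartheta)=v(s,\vartheta)+\int_s^{\rho(\vartheta)}(r-s)(v_r^2-4\lambda v)dr.$$
\end{Lem}
\begin{proof}
The difference $I_{D_j}(v)-I^0_{D_j}(v)$ equals
$$\frac1{2\pi}\iint\left((v_r^2-4\lambda v)(J-r)+vJ_{rr}+v_\vartheta^2\left(\tfrac1J-\tfrac1r\right)\right)dr\,d\vartheta.$$
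We drop the last term, insert \eqref{equ_J} and change the order of integration.
\end{proof}
Note that the logarithmic singularities of the two terms of $T$ cancel. This is due to the term $-\frac12\sigma$ in \eqref{equ_b}.

\section{Cells in the plane}\label{sec_plane}
In this section we construct trial functions on plane cells which are optimal for the regular hexagon. We put $\lambda=\frac\pi{2\sqrt3}$ and $r_0=\frac2{\sqrt3}$.

Let $\Lambda=2\mathbb Z[e^{\pi i/3}]$. Its Voronoi cell $P$ is a regular hexagon with inradius $1$ and circumradius $r_0$. Let $U=g(0,\cdot)-\frac14$, where $g$ is the Green function of $\mathbb C/\Lambda$. The product formula for the Weierstrass sigma function gives, for $|z|<2$,
$$U(z)=\log|z|-\tfrac\lambda2|z|^2+U_0-\sum_{m\ge1}a_m\mathrm{Re}\,z^{6m},\qquad a_m=\frac1{6m}\sum_{w\in\Lambda\setminus\{0\}}w^{-6m}.$$
An elliptic curve with period $\tau$ has $\kappa=-\log(2\pi\sqrt{\mathrm{Im}\,\tau}\,|\eta(\tau)|^2)$, see \cite[Section 7]{Fal84}. Since $|\eta(e^{\pi i/3})|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$, we get $\kappa(\mathbb C/\Lambda)=-c_\triangle$ and
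$$\gamma:=U_0+\tfrac14=c_\triangle-\tfrac12\log\tfrac\pi\lambda=0.699890\ldots.$$
Further, $a_1=\Gamma(1/3)^{18}/(384\cdot8960\,\pi^6)=0.0152683\ldots$. Separating the six shortest vectors of $\Lambda$ gives $|m64^ma_m-1|\le0.002$ for $m\ge2$. By symmetry the normal derivative of $U$ vanishes on $\partial P$. So for Lipschitz functions $w$ on $P$ we have
\begin{equation}\label{equ_hexagon}
I^0_P(U+w)=\gamma+\Dir(w).
\end{equation}

We define $C^1$-functions $f_m=a_mC_m$ and $f=\sum_mf_m$ on $[0,\frac43]$ by
$$C_m(y)=\begin{cases}y^{3m}(1+18m^2(1-y))&\text{if }y\le1,\\ \mathrm{Re}\,(1+i\sqrt{y-1})^{6m}&\text{if }y\ge1.\end{cases}$$
For a star-shaped domain $D=\{r^2\le y(\vartheta)\}$ with $y(\vartheta)\le\frac43$ we set
\begin{align*}
V_D&=\log r-\tfrac\lambda2r^2+U_0-\sum_mf_m(y(\vartheta))\left(r^2/y(\vartheta)\right)^{3m},\\
F(r)&=\log r-\tfrac\lambda2r^2+U_0-f(r^2).
\end{align*}
Then $V_P=U$, and $V_D=F(r)$ on $\partial D$. Integrating over $r$, and assuming in the first formula that $y(\vartheta)$ is Lipschitz, we find
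\begin{equation}\label{equ_rays}
I^0_D(V_D)=\int_0^{2\pi}\Big(A(y)+B(y)\Big(\frac{y'}{2y}\Big)^2\Big)\frac{d\vartheta}{2\pi},\qquad I^0_D(F)=\int_0^{2\pi}A_F(y)\frac{d\vartheta}{2\pi},
\end{equation}
where
\begin{align*}
A_0(y)&=2U_0(1-\lambda y)+(\tfrac12-\lambda y)\log y+\tfrac34\lambda^2y^2,\\
A(y)&=A_0+2(\lambda y-1)f+\sum_{m,l}\tfrac{6ml}{m+l}f_mf_l,\\
A_F(y)&=A_0+2(\lambda y-1)f+\int_0^y2sf'(s)^2ds,\\
B(y)&=\sum_{m,l}\frac{e_me_l}{6(m+l)},\qquad e_m=2yf_m'-6mf_m.
\end{align*}
Both double sums are integrals of squares. Summing the series gives, with errors below $2\cdot10^{-5}$,
\begin{equation}\label{equ_values}
\alpha:=A(\tfrac43)\approx0.69324,\quad A(1)\approx0.69847,\quad A'(1)\approx0.06066,\quad F(r_0)\approx0.02465.
\end{equation}
We call $D$ \emph{small} if $y\le0.34$ on a set of angles of measure at least $\frac\pi3$ and $y\le0.51$ on a set of measure at least $\frac\pi2$. The goal of this section is the following proposition.

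\begin{Pro}\label{pro_plane}
\begin{enumerate}
\item[(a)] We always have $I^0_D(F)\le\alpha+0.042$. If $D$ is small, then $I^0_D(F)\le\alpha$.
\item[(b)] If $D$ is the intersection of $\{|z|\le r_0\}$ with $q\ge0$ half-planes containing $\{|z|\le\frac12\}$, then $I^0_D(V_D)\le\alpha+\frac q6(\gamma-\alpha)$.
\end{enumerate}
\end{Pro}

We first collect the necessary estimates for $A$ and $B$.

\begin{Lem}\label{lem_AB}
Write $t=|y-1|$.
\begin{enumerate}
\item[(a)] On $(0,1)$ we have $A''\le-0.15$, $B'\ge0$ and $B\le0.0265y^8$.
\item[(b)] On $(1,\frac43)$ we have $A''\le-0.66+2.53t$, $|B'|\le0.224$ and $B\le0.0265(1-3t)^2$.
\item[(c)] The function $A$ increases on $(0,1]$. We have $A<\alpha$ on $(0,0.91]$, $A\ge\alpha$ on $[1,\frac43]$, and $A\le\alpha+0.0087$ everywhere.
\end{enumerate}
\end{Lem}
\begin{proof}
We begin with the terms $m\ge2$. The function $C_2$ equals $73y^6-72y^7$ for $y\le1$ and $1-66t+495t^2-924t^3+495t^4-66t^5+t^6$ for $y\ge1$. It satisfies $|C_2|\le5.7$, $|C_2'|\le66$ and $|C_2''|\le990$. For $m\ge3$ we use
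$$|C_m^{(j)}|\le(1+18m^2)(3m+1)^j\quad(y<1),\qquad|C_m^{(j)}|\le j!\tbinom{6m}{2j}y^{3m-j}\quad(y>1).$$
The second bound holds because $C_m^{(j)}/j!$ is a divided difference of order $2j$ of the even function $\xi\mapsto\mathrm{Re}\,(1+i\xi)^{6m}$ with nodes $\pm\sqrt t$. Summation gives
\begin{equation}\label{equ_tails}
\sum_{m\ge2}\tfrac m2|f_m|\le0.0011,\qquad\sum_{m\ge2}\tfrac m2|f_m'|\le0.012,\qquad\sum_{m\ge2}\tfrac m2|f_m''|\le0.23.
\end{equation}
Put $M=A_0+2(\lambda y-1)f_1+3f_1^2$ and $h_m=2(\lambda y-1)+\frac{12m}{m+1}f_1$. Then
$$A-M=\sum_{m\ge2}h_mf_m+\sum_{m,l\ge2}\tfrac{6ml}{m+l}f_mf_l.$$
So \eqref{equ_tails} implies, with suprema over $m\ge2$,
\begin{equation}\label{equ_error}
|A''-M''|\le0.23\sup|h_m|+0.024\sup|h_m'|+0.0011\sup|h_m''|+0.0048.
\end{equation}
We also note that $A_0''=\frac32\lambda^2-\lambda y^{-1}-\frac12y^{-2}$.

Let $y>1$. Then $C_1=1-15t+15t^2-t^3$, and we have $|h_m|\le0.13$, $|h_m'|\le1.2$ and $|h_m''|\le5.5$. So \eqref{equ_error} is at most $0.07$. Using $y^{-1}\ge1-t+\frac34t^2$ and $y^{-2}\ge1-2t+\frac{33}{16}t^2$ and expanding, we obtain
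$$M''\le-0.732+2.52t+0.1t^2-0.4t^3\le-0.73+2.53t.$$

Let $y<1$. Then $C_1=1+15t-51t^2+53t^3-18t^4$, and we have $|h_m|\le2(1-\lambda y)$, $|h_m'|\le2.8$ and $|h_m''|\le18.7$. So \eqref{equ_error} is at most $0.14+0.42t$. Truncating the series $A_0''=\frac32\lambda^2-\sum_{j\ge0}(\lambda+\frac{j+1}2)t^j$ after $j=6$, we obtain
$$M''\le-0.54-0.3t+t^2(15.5-76t+94.1t^2-51t^3).$$
The cubic in parentheses is decreasing, convex on $[0,0.3]$ and negative at $0.3$. So the last term is negative for $t\ge0.3$, and at most $15.5t^2(1-t/0.3)\le0.207$ for $t\le0.3$. This proves both bounds for $A''$.

Next we consider $B$. The triangle inequality gives $\sqrt B\le\sum_m|e_m|/\sqrt{12m}$. For $y=\sec^2\beta>1$ we have $e_m=-6ma_my^{3m}\sin(6m\beta)/\tan\beta$. From $|\sin6m\beta|\le m|\sin6\beta|$ we get
$$\sqrt B\le6(1-3t)(1-\tfrac t3)\sum_m\sqrt{3m}\,ma_my^{3m-3}\le0.1626(1-3t),$$
because the sum is convex in $y$, below $0.0271$ at $1$ and below $0.028$ at $\frac43$. We have $|e_1'|\le120a_1$ and $e_m'=2yf_m''-(6m-2)f_m'$. So \eqref{equ_tails} yields $\sum_m|e_m'|/\sqrt{12m}\le0.684$, and hence $|B'|\le2\cdot0.1626\cdot0.684\le0.224$. For $y<1$ we have $e_m=-36m^2a_my^{3m+1}$, so $B'\ge0$ and $B\le B(1)y^8$. This proves (a) and (b).

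The claims of (c) on $(0,1]$ follow from concavity and \eqref{equ_values}. On $[1,\frac43]$, part (b) and \eqref{equ_values} give
$$0\le t(\tfrac13-t)\left(0.33-\tfrac{2.53}6(\tfrac13+t)\right)\le A-\alpha\le0.0053+0.061t-0.33t^2+0.422t^3.$$
For the middle inequality, note that the difference of its two sides is concave and non-negative at both ends. The right-hand side is below $0.0087$.
\end{proof}

On a line at distance $\sqrt x$ from $0$ we have $y=x\sec^2\beta$ and $y'/(2y)=\tan\beta$, where $\beta$ is the angle measured from the perpendicular. For $\frac14\le x\le\frac43$ we define $\beta_x\in[0,\frac\pi2)$ by $x\sec^2\beta_x=\frac43$, and we set
$$L_x(\beta)=A(y)-\alpha+B(y)\tan^2\beta,\qquad\Psi(x)=\int_0^{\beta_x}L_x(\beta)d\beta.$$

\begin{Lem}\label{lem_Psi}
For $\frac14\le x\le\frac43$ we have
$$\Psi(x)\le\Psi(1)=\tfrac\pi6(\gamma-\alpha)\qquad\text{and}\qquad\int_0^{\beta_x}\max(L_x,0)d\beta\le2\Psi(1).$$
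\end{Lem}
\begin{proof}
Let $h\to1$ from below. Since $L_1(\frac\pi6)=0$, formula \eqref{equ_rays} gives
$$I^0_{hP}(V_{hP})=\alpha+\tfrac6\pi\Psi(h^2)+O((1-h)^2).$$
The function $\tilde v(z)=V_{hP}(hz)$ on $P$ differs from $U$ by $O(1-h)$ in the Lipschitz norm, and $U$ has mean $-\frac14$. By scaling and \eqref{equ_hexagon},
$$I^0_{hP}(V_{hP})=I^0_P(\tilde v)-\log h+2(1-h^2)\tfrac\lambda\pi\int_P\tilde v\,dA=\gamma+O((1-h)^2).$$
Hence $\Psi(1)=\frac\pi6(\gamma-\alpha)>0.0034$, and the left derivative of $\Psi$ at $1$ vanishes.

With $\widetilde B(y)=\int_y^{4/3}B(s)\frac{ds}{2s}$, integration by parts gives
$$\Psi(x)=\int_0^{\beta_x}\big(A(y)-\alpha+\widetilde B(y)\sec^2\beta\big)d\beta.$$
We differentiate and substitute $\tan\beta=s\tan\beta_x$. With $Q=A'-\frac12B$ and $y_x=x+(\frac43-x)s^2$ we obtain
\begin{equation}\label{equ_derivative}
\Psi'(x)=\tan\beta_x\int_0^1\Big(Q(y_x)+\frac{x-1}{2x}B(y_x)\Big)ds.
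\end{equation}
In particular, $\int_0^1Q(y_1)ds=0$. Note that $y_x-y_1=(x-1)(1-s^2)$. The function $Q$ is continuous, and by Lemma \ref{lem_AB} we have $Q'\le-0.15$ for $y<1$ and $Q'\le-0.548+2.53(y-1)$ for $y>1$.

If $x\ge1$, the midpoint of $[y_1,y_x]$ is at most $1+\frac16(1+s^2)$. Hence
$$\int_0^1Q(y_x)ds\le(x-1)\left(-\tfrac23\cdot0.548+\tfrac2{15}\cdot2.53\right)=-0.028(x-1).$$
If $x\le1$, we have $Q'\le\max(-0.15,-0.548+0.844s^2)\le-0.15+0.45s^4$ on $[y_x,y_1]$. Hence
$$\int_0^1Q(y_x)ds\ge(1-x)\left(\tfrac23\cdot0.15-\tfrac2{35}\cdot0.45\right)\ge0.074(1-x).$$
The second term of the integrand in \eqref{equ_derivative} has absolute value at most $0.014|x-1|$ in the first case and $0.053|x-1|$ in the second. So $\Psi$ increases on $[\frac14,1]$ and decreases on $[1,\frac43]$. This proves the first claim. The second follows for $x\ge1$, where $L_x\ge0$.

Let $x\le1$, and let $\ell(x)$ be the measure of the set of $\beta\in[0,\beta_x]$ with $y\ge0.91$. For $x\le0.91$ it equals $\arccos\sqrt{3x/4}-\arccos\sqrt{x/0.91}$ and is increasing. For $x\ge0.91$ it is decreasing. We have $\tan^2\beta\,d\beta=\frac{\tan\beta}{2y}dy$. Moreover, $\tan\beta\le\sqrt{1/x-1}$ for $y\le1$, and $\frac{\tan\beta}{2y}\le\min(\frac1{4x},\frac{\sqrt3}2)$ for $y\ge1$. Thus, Lemma \ref{lem_AB} gives
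$$\int_0^{\beta_x}\max(L_x,0)d\beta\le0.0087\,\ell(x)+0.0265\,p(x)$$
with the decreasing function $p(x)=\frac1{16}\sqrt{1/x-1}+\frac19\min(\frac1{4x},\frac{\sqrt3}2)$. Monotonicity yields the following upper bounds.
$$\begin{array}{c|cccc}
x&[1/4,1/3]&[1/3,2/3]&[2/3,0.9]&[0.9,1]\\\hline
\ell(x)&0.127&0.242&0.502&0.599\\
p(x)&0.205&0.172&0.086&0.052
\end{array}$$
In each column the resulting bound is less than $0.0067<2\Psi(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_plane}]
(a) The integral of $2sf_1'(s)^2$ is below $0.089^2$ over $[0,1]$ and below $0.165^2$ over $[0,\frac43]$. By \eqref{equ_tails} and Minkowski's inequality, the corresponding integrals for $f$ are below $0.011$ and $0.033$. Hence $A_F\le A+0.033\le\alpha+0.042$. On $(0,1]$ we have $(\lambda y-1)f\le0$, so $A_F\le A_0+0.011$. There $A_0$ is increasing, with $A_0(0.34)<0.487$ and $A_0(0.51)<0.619$. For small $D$ we conclude
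$$I^0_D(F)-\alpha\le-\tfrac16\cdot0.19-\tfrac1{12}\cdot0.06+\tfrac34\cdot0.042<0.$$

(b) The boundary of $D$ consists of arcs with $y=\frac43$ and of at most $q$ segments. By \eqref{equ_rays}, the number $2\pi(I^0_D(V_D)-\alpha)$ is a sum of at most $q$ integrals of functions $L_x$ over subintervals of $[-\beta_x,\beta_x]$. It suffices to bound each of them by $2\Psi(1)$. If the interval does not contain $0$, this follows from the second claim of Lemma \ref{lem_Psi}. Otherwise we split the interval at $0$. By Lemma \ref{lem_AB} the even function $L_x$ increases with $|\beta|$ as long as $y\le1$, and it is non-negative for $y\ge1$. So each of the two parts contributes at most $\max(0,\Psi(x))\le\Psi(1)$.
\end{proof}

\section{Bounds for the Arakelov--Green function}\label{sec_bound}
We now prove the upper bounds stated in the introduction. We work on the cover $Y$ from Section \ref{sec_trial}.

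\begin{proof}[Proof of Theorem \ref{thm_disc} and Corollary \ref{cor}]
We take $\lambda=r_0=1$ and $v=\psi(\min(d(\cdot,S),1))$, where $\psi(r)=\log r+\frac12(1-r^2)\le0$. As $\psi'^2-4\psi\ge0$, both $I^0_{D_j}(v)$ and the function $T$ of Lemma \ref{lem_flat} can only grow if we replace $D_j$ by the unit disc. For the disc we compute $I^0=\frac34$, $T(1)=0$ and
$$T'(s)=s(s^2-1-4\log s)\ge0.$$
Hence $T\le0$ and $I_Y(u)\le I_Y(v)\le\frac34n$. The same inequality then holds on $X$, and the theorem follows from Lemma \ref{lem_identity} and Proposition \ref{pro_R}. The corollary follows by Proposition \ref{pro_kappa}, since $c_\circ+\frac12<\log2\pi$.
\end{proof}

For Theorem \ref{thm_main} we take $\lambda$ and $r_0$ as in Section \ref{sec_plane}. We call two sites \emph{neighbours} if there is a point $z$ with $d(z,S)\le r_0$ whose nearest sites are exactly these two. Joining each pair of neighbours by the broken geodesic through one such point, we obtain a simple graph embedded in $Y$. The Euler characteristic of $Y$ is $-\sigma(Y)\le0$. So if $x_j$ has $q_j$ neighbours, Euler's formula gives
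\begin{equation}\label{equ_euler}
\sum_jq_j\le6n+6\sigma(Y).
\end{equation}
We write $\varepsilon_j$ for the $\sigma$-measure of the ball of radius $2r_0$ around $x_j$.

\begin{Lem}\label{lem_cell}
On each $D_j$ there is a trial function $v$, equal to $F(r)$ on $\partial D_j$, such that
$$I_{D_j}(v)\le\alpha+\tfrac{q_j}6(\gamma-\alpha)+11\sigma(D_j)+150(1-e^{-\varepsilon_j}).$$
If $D_j$ is small, the last term can be omitted.
\end{Lem}
\begin{proof}
We first prove the bound for $I^0_{D_j}(v)$, without the term $11\sigma(D_j)$. If $D_j$ is small or $\varepsilon_j\ge\frac1{3500}$, we take $v=F$ and apply Proposition \ref{pro_plane}(a). So we assume that $D_j$ is not small and $\varepsilon_j<\frac1{3500}$.

We use the normal coordinate at $x_j$. For $|z|,|p|\le2r_0$ we have
$$|z-p|\le d(z,p)\le|z-p|+4\pi r_0\varepsilon_j.$$
The first inequality holds since $J\ge r$. For the second we measure the straight segment from $z$ to $p$. Its length exceeds $|z-p|$ by at most $\int(J-r)|d\vartheta|$, which is at most $2r_0\cdot2\pi\varepsilon_j$ by \eqref{equ_J}. As $8\pi r_0^2<34$, we deduce
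\begin{equation}\label{equ_halfplane}
2\langle z,p\rangle\le|p|^2+34\varepsilon_j\qquad\text{if }|z|\le r_0,\ |p|\le2r_0\text{ and }d(z,p)\ge|z|.
\end{equation}

Suppose there is a site $p$ with $0<|p|<1$, and let $z\in D_j$. The function $d(z,\cdot)$ is convex along the geodesic from $0$ through $p$, because the curvature is non-positive. So $d(z,p)\ge|z|$ implies $d(z,p/|p|)\ge|z|$. Now \eqref{equ_halfplane} and $(1+34\varepsilon_j)^2\le1.02$ show that $y\le\frac{1.02}4\sec^2\beta$ in the directions at angle $|\beta|<\frac\pi2$ from $p$. Then $D_j$ would be small. Hence all other sites have distance at least $1$ from $x_j$.

Let $D$ be the set of $z$ with $|z|\le r_0$ and $|z|\le|z-p|$ for all neighbours $p$ of $x_j$. We claim that
$$D\subseteq D_j\subseteq(1+34\varepsilon_j)D.$$
The second inclusion follows from \eqref{equ_halfplane}. For the first, note that only finitely many points of $D_j$ have three or more nearest sites. Indeed, at such a point the gradients of three distance functions are distinct unit vectors, so their differences are linearly independent. Let $z\in D\setminus D_j$ lie on a ray avoiding these points. The ray leaves $D_j$ at a point $z'$ whose nearest sites are $x_j$ and a neighbour $p$. Then
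$$|z-p|\le d(z,p)<d(z,z')+d(z',p)=|z|,$$
a contradiction. As $D_j$ is closed, the claim follows.

We take $v=V_D$ on $D$ and $v=F$ on $D_j\setminus D$. Proposition \ref{pro_plane}(b) applies to $D$. By \eqref{equ_tails} we have $\sum_mm|f_m|\le0.04$ and $|f'|\le0.242$. This gives $r^2(F'^2-4\lambda F)\le4$ on $[\frac12,r_0]$. So $D_j\setminus D$ contributes at most
$$4\log(1+34\varepsilon_j)\le136\varepsilon_j\le150(1-e^{-\varepsilon_j})$$
to $I^0_{D_j}(v)$, as required.

In all cases the same bounds for the $f_m$ give $|v-\log r|\le\frac12$ and $|v_r-\frac1r|\le2$. Hence
$$T(s,\vartheta)\le\log s+\tfrac12+\int_s^{r_0}r\left((\tfrac1r+2)^2+4\lambda(\tfrac12+\log^+\tfrac1r)\right)dr\le11,$$
and Lemma \ref{lem_flat} completes the proof.
\end{proof}

The balls defining the $\varepsilon_j$ may overlap heavily. Nevertheless, the errors add up to a multiple of the total curvature.

\begin{Lem}\label{lem_overlap}
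The sum of $1-e^{-\varepsilon_j}$ over the cells which are not small is at most $30\pi\sigma(Y)$.
\end{Lem}
\begin{proof}
For such a cell we have $y>0.34$ on a set of angles of measure at least $\frac{3\pi}2$. As $J\ge r$, its area is at least $0.8$. Let $Z$ be a Poisson point process on $Y$ with intensity $\sigma$. A given point of $D_j$ lies within distance $3r_0$ of $Z$ with probability at least $1-e^{-\varepsilon_j}$. So $0.8$ times our sum is at most the expected area of $\{d(\cdot,Z)\le3r_0\}$. By \eqref{equ_area}, applied with the radius $3r_0=\sqrt{12}$, this is at most $24\pi\sigma(Y)$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm_main}]
The functions from Lemma \ref{lem_cell} equal $F(d(\cdot,S))$ on the boundaries of the cells. Together with the constant $F(r_0)$ on $W=Y\setminus\bigcup_jD_j$, they form a trial function $v$ on $Y$. Since $0<F(r_0)<1$, we have $I_W(v)\le\sigma(W)$. By \eqref{equ_euler} and Lemma \ref{lem_overlap} we get
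$$I_Y(u)\le I_Y(v)\le n\gamma+(\gamma-\alpha+11+4500\pi)\sigma(Y)\le n\gamma+14150\sigma(Y).$$
On $X$ this reads $I_X(u)\le n\gamma+28300(g-1)$. We insert it into Lemma \ref{lem_identity} and use $\gamma+\frac12\log\frac\pi\lambda=c_\triangle$, Proposition \ref{pro_R} and $n\log N\le n\log n+g-1$.
\end{proof}

\section{Optimality}\label{sec_opt}
In this section we complete the proof of Theorem \ref{thm_main} and show that a multiple of $\varphi(X)$ is needed.

\begin{proof}[Proof of the asymptotic formula in Theorem \ref{thm_main}]
It remains to construct good configurations on a fixed $X$. We choose a smooth triangulation such that every triangle lies in a chart in which $\mu$ is the Lebesgue measure. We fill each triangle with a grid of squares of side $n^{-1/4}$. We fill each square with a honeycomb of hexagons of measure $\frac1n$ which are regular for the metric frozen at the centre of the square. This leaves out a set of measure $O(n^{-1/4})$. So we obtain $n'=n-O(n^{3/4})$ hexagons $P_j$, whose centres $x_j$ satisfy $\sum_jR(x_j)=n\kappa(X)+o(n)$.

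We take $\lambda=\frac\pi{2\sqrt3}$, scale the metric to the area form $\frac\pi\lambda n\mu$, and let $b$ be the restriction of $n\mu$ to $\bigcup_jP_j$. For $u=\sum_jg(x_j,\cdot)-\int g(y,\cdot)b(y)$, formula \eqref{equ_dirichlet} gives
\begin{align*}
\Sigma&:=\sum_{j\ne k}g(x_j,x_k)-2\sum_j\int_Xg(x_j,\cdot)b+\int_{X^2}g\,b\otimes b\\
&=I_X(u)+\sum_jR(x_j)+\frac{n'}2\log\frac{\pi n}\lambda.
\end{align*}
Clearly $I_X(u)\ge\sum_jI_{P_j}(u)$.

Each $P_j$ is a copy of $P$ with the Euclidean area form and with a metric which tends to the Euclidean one in $C^\infty$, uniformly in $j$. The function $\widetilde U=U-\log|z|+\log d(x_j,z)=U+o(1)$ on $P_j$ satisfies $dd^c\widetilde U=\delta_{x_j}-(1+o(1))b$ and has normal derivative $o(1)$, with uniform errors. Write $u=\widetilde U+w$. As $b(P_j)=1$, adding a constant does not change $I_{P_j}$, so we may assume that $w$ has mean zero. Green's formula and the Poincar\'e and trace inequalities on $P$ yield
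$$I_{P_j}(u)=\gamma+o(1)+o(1)\Dir(w)^{1/2}+\Dir(w)\ge\gamma-o(1).$$
Thus, $\Sigma\ge\frac n2\log n+n(\kappa(X)+c_\triangle)-o(n)$.

If $n'=n$, then $b=n\mu$ and we are done. Otherwise we add $n-n'$ independent random points with law $(n\mu-b)/(n-n')$. The expectation of $\sum_{j\ne k}g(x_j,x_k)$ over all $n$ points is
$$\Sigma-\frac1{n-n'}\int_{X^2}g\,b\otimes b\ge\Sigma,$$
since the kernel $g$ is negative semi-definite. Hence some configuration attains at least $\Sigma$.
\end{proof}

Finally, let $X_t$ be obtained by joining surfaces $X_1$ and $X_2$ of positive genera $g_1$ and $g_2$ along a neck $zw=t$, and put $g=g_1+g_2$ and $L=-\log|t|$. For fixed distinct points away from the node, Wentworth \cite{Wen91} proved that, as $t\to0$,
$$g(x,y)=\begin{cases}-(1-g_i/g)^2L+O(1)&\text{if }x,y\in X_i,\\ g_1g_2g^{-2}L+O(1)&\text{if }x\in X_1,\ y\in X_2,\end{cases}$$
and that $\delta(X_t)=\frac{4g_1g_2}gL+O(1)$. De Jong \cite{dJo14} showed that $\varphi(X_t)=\frac{2g_1g_2}gL+O(1)$. Hence $H(X_t)=O(1)$ by \cite[Theorem 1.1]{Wil17}, and $\kappa(X_t)=g_1g_2g^{-2}L+O(1)$ by Proposition \ref{pro_kappa}. Let $g$ be even and $g_1=1$. We choose one point on $X_1$ and $\frac g2$ points on $X_2$, so that $n=\frac g2+1$. Then
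$$\sum_{j<k}g(x_j,x_k)-\frac n2\kappa(X_t)=\frac{(g-2)^2}{8g^2}L+O(1)=\frac{(g-2)^2}{16g(g-1)}\varphi(X_t)+O(1).$$
As $\varphi(X_t)\to\infty$, this proves the lower bound for the coefficient of $\varphi(X)$ stated in the introduction.

\end{document}
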